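\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\bs}{\backslash}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Exotic smoothings of locally symmetric spaces]{A short proof of Okun's theorem on exotic smoothings of locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okun showed that a homotopy sphere which changes the concordance class of a compact type symmetric space also changes the diffeomorphism type of suitable locally symmetric spaces dual to it. We prove his theorem without topological rigidity and without infinite loop spaces. The first is replaced by the Alexander trick in the fibers of the tangent bundle, the second by a direct sum over the sheets of an immersion.
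\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of \cite{O2}. Let $X'$ be a compact oriented locally symmetric space of noncompact type which satisfies Mostow rigidity and has a tangential map to its compact dual $X_u$. The theorem says that, for homotopy spheres $\Sigma_1$ and $\Sigma_2$, the manifolds $X'\#\Sigma_1$ and $X'\#\Sigma_2$ can be diffeomorphic only if $X_u\#\Sigma_1$ is concordant to $X_u\#(\pm\Sigma_2)$. The search for exotic smoothings of $X'$ is thus reduced to a computation on $X_u$; see \cite{BB} for recent computations of this kind.

Okun's proof is modeled on \cite{FJ1}, \cite{FJ3}. Besides Mostow rigidity and smoothing theory it rests on two large theories. The Farrell--Jones Topological Rigidity Theorem \cite{FJ2} turns a diffeomorphism into a concordance on $X'$, and the infinite loop space structure of $\Top/\Or$ \cite{BV} carries this concordance to $X_u$. The later treatments known to us, such as \cite{Ka} and, for stably parallelizable manifolds, \cite[Proposition 3.5]{BT}, follow the same route. We keep Mostow rigidity and smoothing theory, and replace each of the other two by a formula. The only result we import in exchange is the classical immersion theorem for open manifolds.

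In Section \ref{IMM} we push a null-homotopy forward along a tangential map, by immersing the punctured domain in the range and adding up the sheets. In Section \ref{APP} we show that, in nonpositive curvature, a homeomorphism homotopic to the identity lifts to a homeomorphism of the tangent bundle which is \emph{isotopic} to the identity. The theorem follows from these two facts.

The statements of our two lemmas are known, and what we offer is their proofs. The ideas in these proofs have precedents. The sum over sheets is a variant of the transfer for finite coverings \cite{KP}, in the spirit of Segal's labeled configurations \cite{Se}. Immersing a punctured manifold and applying the Alexander trick to a bounded homeomorphism are both steps in Kirby's torus trick \cite{Ki}. The use of the expanding exponential map and of rescaling comes from work on the Novikov conjecture \cite{FH}, \cite{FW}; see also \cite{HTW}, \cite{BFJ}. Closest to our argument are \cite{FW} and \cite{BFJ}, where controlled topology is used to compare tangent bundles along a homotopy equivalence. We start from a homeomorphism, and so need no controlled topology.

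\section{Immersions and smooth structures}\label{IMM}

In this section we show that a connected sum which is trivial up to concordance on the domain of a tangential map is also trivial on its range. Manifolds are connected and, apart from disks and products with $[0,1]$, have no boundary. A map $k\colon M\to N$ of smooth manifolds is \emph{tangential} if $k^*TN\cong TM$.

\begin{Definition}
Let $V$ be a smooth manifold. If $\alpha$ is a smooth structure on the underlying topological manifold, we write $V_\alpha$ for the resulting smooth manifold. Structures $\alpha$ and $\beta$ are \emph{concordant} if some smooth structure on $V\times[0,1]$ restricts to them at the two ends.
\end{Definition}

Let $\Top(q)$ be the group of homeomorphisms of $\BR^q$ fixing $0$, with the compact-open topology. Let $\Top/\Or$ be the union of the coset spaces $\Top(q)/\Or(q)$, with the identity coset $*$ as base point. The set $[V,\Top/\Or]$ classifies stable vector bundles over $V$ with a topological trivialization, and is an abelian group under Whitney sum. Since $V_\alpha$ and $V$ have the same tangent microbundle, the difference $TV_\alpha-TV$ defines a class $[\alpha]\in[V,\Top/\Or]$. Tangent microbundles commute with products and with local homeomorphisms. Hence, for a smooth manifold $W$ and a local diffeomorphism $g\colon V'\to V$,
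\begin{equation}\label{nat}
[W\times V_\alpha]=\mathrm{pr}_V^*[\alpha],\qquad [g^*\alpha]=g^*[\alpha].
\end{equation}

We use two standard theorems.

\begin{Theorem}[Kirby--Siebenmann {\cite[Essay IV, Theorem 10.1]{KS}}]\label{KS}
If $\dim V\ge5$, then $\alpha\mapsto[\alpha]$ induces a bijection from the set of concordance classes of smooth structures on $V$ to $[V,\Top/\Or]$.
\end{Theorem}

\begin{Theorem}[Immersion Theorem {\cite[Theorem A]{P}}]\label{imm}
Let $V$ and $N$ be smooth $n$-manifolds, with $V$ noncompact. If there is a tangential map $V\to N$, then there is a local diffeomorphism $V\to N$.
\end{Theorem}

Let $n\ge7$. As usual, Theorem \ref{KS} identifies the group $\Theta_n$ of homotopy $n$-spheres with $\pi_n(\Top/\Or)$. If $V$ is a closed $n$-manifold, the connected sum $V\#\Sigma$, formed in a disk $D\subset V$, is a smooth structure on $V$ with class $c_V^*\Sigma$, where $c_V\colon V\to\BS^n$ collapses $V-\Int D$ to the base point (see for example \cite[\S3]{BT}). The \emph{concordance inertia group} of $V$ is
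\[
I(V)=\ker\bigl(c_V^*\colon\Theta_n\to[V,\Top/\Or]\bigr).
\]
Another choice of disk changes $c_V^*$ at most by a sign, and so does not change $I(V)$. By Theorem \ref{KS}, $V\#\Sigma_1$ is concordant to $V\#\Sigma_2$ if and only if $\Sigma_1-\Sigma_2\in I(V)$.

We will need to form direct sums of cosets in varying directions. Let $u_1,\dots,u_m\in\BR^r$ be orthonormal, and let $h_1,\dots,h_m\in\Top(q)$. Define a homeomorphism of $\BR^{rq}=\BR^r\otimes\BR^q$ by
\[
w+\sum u_i\otimes v_i\ \longmapsto\ w+\sum u_i\otimes h_i(v_i),
\]
where $w$ is orthogonal to all the subspaces $u_i\otimes\BR^q$. For fixed $u_i$ this gives a homomorphism $\Top(q)^m\to\Top(rq)$ taking $\Or(q)^m$ into $\Or(rq)$. So the coset of this homeomorphism depends on the $h_i$ only through their cosets $a_i=h_i\Or(q)$. We denote it by
\[
\bigoplus_i u_i\otimes a_i\ \in\ \Top(rq)/\Or(rq).
\]
It is continuous in the $u_i$ and $a_i$, because the homeomorphism is continuous in the $u_i$ and $h_i$ and the projection to cosets is open. The order of the terms is immaterial, terms with $a_i=*$ may be omitted, and the empty sum is $*$. Identifying $\BR^q$ with $e_1\otimes\BR^q$, we have $e_1\otimes a=a$ in $\Top/\Or$.

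\begin{Lemma}[cf.\ {\cite[Lemma 2.5]{O2}}]\label{push}
If there is a tangential map $M\to N$ between closed manifolds of dimension $n\ge7$, then $I(M)\subseteq I(N)$.
\end{Lemma}

\begin{proof}
Let $B\subset M$ be a closed disk with center $p$, and put $C=M-\Int B$. Theorem \ref{imm} gives a local diffeomorphism $j\colon M-\{p\}\to N$. Cover the compact set $C$ by open sets $U_1,\dots,U_r\subset M-\{p\}$ on each of which $j$ is injective, with $U_1\not\subset B$. Choose a closed disk $D\subset U_1-B$ and delete it from $U_2,\dots,U_r$. We use $D$ to define $c_M$ and $j(D)$ to define $c_N$.

Take a partition of unity $\{\lambda_i\}$ on $U=\bigcup U_i$ subordinate to this cover, and set
\[
u(x)=\bigl(\sqrt{\lambda_1(x)},\dots,\sqrt{\lambda_r(x)}\bigr)\in\BR^r.
\]
This is a unit vector, equal to $e_1$ on $D$. Distinct points $x,x'\in U$ with $j(x)=j(x')$ lie in no common $U_i$, so $u(x)\perp u(x')$.

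Now let a based map $s\colon\BS^n\to\Top/\Or$ represent an element of $I(M)$. The null-homotopic map $s\circ c_M$ factors through the homotopy equivalence $M\to M/B$, and a based map which is null-homotopic is also null-homotopic rel base point. So there is a homotopy $\phi_t$ with $\phi_0=s\circ c_M$, $\phi_1=*$, and $\phi_t(B)=*$ for all $t$. By compactness it takes values in some $\Top(q)/\Or(q)$. Define $\psi_t\colon N\to\Top(rq)/\Or(rq)$ by
\[
\psi_t(y)=\bigoplus_{x\in U,\ j(x)=y}u(x)\otimes\phi_t(x).
\]

To check continuity in $(y,t)$, let $x_1,\dots,x_m$ be the preimages in $C$ of a point $y_0$, and choose disjoint open neighborhoods $W_i\subset U$ of the $x_i$ on which $j$ is injective. The compact set $j(C-\bigcup W_i)$ misses $y_0$. Hence each $y$ near $y_0$ has one preimage in each $W_i$, depending continuously on $y$, and its other preimages lie in $B$ and may be omitted. So near $y_0$ the map $\psi$ is a sum of $m$ continuous terms.

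Clearly $\psi_1=*$. Since $\phi_0=*$ outside $D$, we have $\psi_0=*$ outside $j(D)$, and $\psi_0(j(x))=e_1\otimes\phi_0(x)=\phi_0(x)$ for $x\in D$. Thus $\psi_0=s\circ c_N$, and $s$ represents an element of $I(N)$.
\end{proof}

\section{Smoothings of nonpositively curved manifolds}\label{APP}

In this section we pass from diffeomorphisms to concordances and prove the theorem.

The setting is that of \cite{O2}. Let $G$ be a real semisimple linear algebraic group with maximal compact subgroup $K$, and let $G_u\supset K$ be a maximal compact subgroup of its complexification. For a torsion-free cocompact lattice $\Gamma\subset G$, the closed nonpositively curved manifold $X=\Gamma\bs G/K$ and the compact symmetric space $X_u=G_u/K$ are called \emph{dual}. By \cite{O1}, some oriented finite cover of $X$ has a tangential map to $X_u$. This fact supplies the cover to which the theorem refers, and plays no part in the proof.

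We need one rigidity theorem, in the following form.

\begin{Theorem}[Mostow {\cite[Theorem 24.1]{Mo}}]\label{Mostow}
Let $X$ be a compact locally symmetric space of noncompact type. Assume that no $2$-dimensional metric factor of the universal cover projects to a closed subset of $X$. Then every homotopy equivalence $X\to X$ is homotopic to a diffeomorphism, namely to an isometry after the metric on the factors is rescaled.
\end{Theorem}

The next lemma takes the place of topological rigidity.

\begin{Lemma}\label{Alex}
Let $M$ be a closed Riemannian manifold of nonpositive curvature and dimension at least $5$, and let $\alpha,\beta$ be smooth structures on $M$. If a diffeomorphism $f\colon M_\alpha\to M_\beta$ is homotopic to $\id_M$, then $[\alpha]=[\beta]$.
\end{Lemma}

\begin{proof}
Here $TM$ and $\exp$ always refer to the given Riemannian manifold. Let $\widetilde M$ be its universal cover. By the Cartan--Hadamard theorem, each $\exp_x\colon T_x\widetilde M\to\widetilde M$ is a diffeomorphism whose inverse does not increase distances. In particular,
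\[
e\colon TM\to M\times M,\qquad e(v)=(x,\exp_xv)\quad\text{for }v\in T_xM,
\]
is a local diffeomorphism. Pull back the smooth structures $M\times M_\alpha$ and $M\times M_\beta$ along $e$ to structures $\hat\alpha$ and $\hat\beta$ on $TM$. By \eqref{nat}, $[\hat\alpha]=\exp^*[\alpha]$ and $[\hat\beta]=\exp^*[\beta]$. These classes restrict to $[\alpha]$ and $[\beta]$ on the zero section, so it suffices to show that $\hat\alpha$ and $\hat\beta$ are concordant.

Lifting a homotopy from $\id_M$ to $f$, we get a homeomorphism $\tilde f$ of $\widetilde M$ which covers $f$ and commutes with the deck transformations. As $M$ is compact, $\tilde f$ moves every point by at most some constant $R$. The formula
\[
F(v)=\exp_x^{-1}\bigl(\tilde f(\exp_xv)\bigr),\qquad v\in T_x\widetilde M,
\]
is equivariant, and so defines a homeomorphism $F$ of $TM$ which maps each fiber to itself. Since $e\circ F=(\id\times f)\circ e$, we have $F^*\hat\beta=\hat\alpha$. Since $\exp_x^{-1}$ does not increase distances, $|F(v)-v|\le R$.

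Now apply the Alexander trick: put $F_0=\id$ and
\[
F_t(v)=t\,F(v/t)\qquad\text{for }0<t\le1.
\]
Then $|F_t(v)-v|\le tR$, and the same bound holds for $F_t^{-1}(v)=tF^{-1}(v/t)$. Therefore $(v,t)\mapsto(F_t(v),t)$ is a homeomorphism of $TM\times[0,1]$. It pulls the product structure $(TM)_{\hat\beta}\times[0,1]$ back to a concordance from $\hat\beta$ to $F^*\hat\beta=\hat\alpha$.
\end{proof}

We can now prove Okun's theorem.

\begin{Theorem}[{\cite[Theorem 3.6]{O2}}]\label{main}
Let $X=\Gamma\bs G/K$ and $X_u=G_u/K$ be dual, of dimension $n\ge7$, and assume that no $2$-dimensional metric factor of $G/K$ projects to a closed subset of $X$. Let $X'$ be any oriented finite cover of $X$ with a tangential map to $X_u$, and let $\Sigma_1,\Sigma_2$ be homotopy $n$-spheres.

If $X_u\#\Sigma_1$ is concordant neither to $X_u\#\Sigma_2$ nor to $X_u\#(-\Sigma_2)$, then $X'\#\Sigma_1$ and $X'\#\Sigma_2$ are not diffeomorphic.
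\end{Theorem}

\begin{proof}
Write $X'\#\Sigma_i=X'_{\alpha_i}$, and suppose that $f\colon X'_{\alpha_1}\to X'_{\alpha_2}$ is a diffeomorphism. The covering $X'\to X$ is a closed map, so $X'$ inherits the hypothesis on $2$-dimensional factors. By Theorem \ref{Mostow}, $f$ is homotopic to a diffeomorphism $g$ of $X'$ with its standard structure. Then $g^{-1}\circ f\colon X'_{\alpha_1}\to X'_{g^*\alpha_2}$ is a diffeomorphism homotopic to the identity. Lemma \ref{Alex} and \eqref{nat} give
\[
c_{X'}^*\Sigma_1=[\alpha_1]=g^*[\alpha_2]=(c_{X'}\circ g)^*\Sigma_2=c_{X'}^*(\varepsilon\Sigma_2),
\]
where $\varepsilon=\deg g=\pm1$. The last equality holds because maps $X'\to\BS^n$ are classified by their degree. Thus $\Sigma_1-\varepsilon\Sigma_2$ lies in $I(X')$, and hence in $I(X_u)$ by Lemma \ref{push}. This means that $X_u\#\Sigma_1$ is concordant to $X_u\#(\varepsilon\Sigma_2)$, contrary to the hypothesis.
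\end{proof}

The examples of \cite{O2} follow as they do there.

\begin{Corollary}[{\cite[Corollary 3.7]{O2}}]
Let $G$ be a connected complex semisimple group, with $n=\dim G/K\ge7$, and let $X'$ be as above. If $\Sigma_1\ne\pm\Sigma_2$ in $\Theta_n$, then $X'\#\Sigma_1$ and $X'\#\Sigma_2$ are not diffeomorphic.
\end{Corollary}

\begin{proof}
Every irreducible factor of $G/K$ has dimension at least $3$. The dual $X_u$ is a compact Lie group, hence parallelizable, so a constant map $X_u\to\BS^n$ is tangential. By Lemma \ref{push}, $I(X_u)\subseteq I(\BS^n)=0$, and Theorem \ref{main} applies.
\end{proof}

The proof of Theorem \ref{main} works unchanged for any closed oriented nonpositively curved manifold of dimension at least $7$ whose self-homotopy equivalences are homotopic to diffeomorphisms, with any closed tangential target in place of $X_u$. Topological rigidity gives more than Lemma \ref{Alex}: it shows that $f$ itself is topologically pseudo-isotopic to the identity. To compare smooth structures, however, an isotopy on $TM$ is enough, since $M$ and $TM$ have the same homotopy classes of maps to $\Top/\Or$.

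\end{document}
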